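\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\II}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Globally Stable Quasi-Static Fracture in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The variational theory of brittle fracture requires a crack to be stable against all of its extensions, while the algorithms in use only reach critical points of the energy. We prove that in the plane this global requirement can be met in polynomial time, up to an arbitrarily small relative error in the toughness. The result covers finite element and lattice models of linearized elasticity with a weak confining term. Its core is a deterministic algorithm which, given a crack of bounded length density, finds an extension of prescribed size that releases at least $1-\eps$ times the largest possible energy. The error is relative to the released energy, however small this is compared with the stored one, and nothing is assumed on the shape or topology of the extension. As an application, for any loading history we compute a quasi-static evolution that is globally stable for $1+\eps$ times the toughness. It satisfies the energy balance with relative error $O(\eps)$, apart from a time discretization error. The same method gives critical loads and evolutions along local minimizers.
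\end{abstract}

\section{Introduction}

In the theory of Francfort and Marigo \cite{FM}, a crack evolves under a varying boundary displacement according to three rules. It never heals. No extension of it releases more elastic energy than it costs to create. The work of the load equals the stored energy plus the energy spent on the crack. The second rule, \emph{global stability}, lets the theory predict nucleation, kinking and branching without further criteria. Such evolutions are known to exist in antiplane shear \cite{DT,FL} and in plane elasticity \cite{FS}, but stability is a comparison with all cracks, and this makes them difficult to compute. After discretization, each time step is a nonsmooth and nonconvex problem of the form
\begin{equation}\label{model}
\text{minimize }\ \mathcal J(v)=\sum_{\tau\notin K}\min\{|v_\tau|^2,\beta\}\quad\text{subject to }\ Av=f.
\end{equation}
Here $v_\tau$ is the strain of the element $\tau$, the set $K$ consists of the elements already broken, and $\beta$ is the cost of breaking one element. The constraint expresses compatibility and the boundary conditions.

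Convergence proofs for discrete evolutions, such as \cite{GP}, assume that each step is solved globally. The available algorithms do less. Graduated nonconvexity \cite{BZ} and alternate minimization \cite{BFM} have no global guarantee. Backtracking \cite{Bo} compares a state only with other computed states. Artina, Fornasier and Solombrino \cite{AFS} gave a method for a smoothed form of \eqref{model} whose cluster points are critical for any initial guess, and evolutions of critical points were then studied in \cite{ACFS,AFKS}. However, even a strict local minimizer of $\mathcal J$ can violate stability by a factor as large as the inverse mesh size (Remark~\ref{trap}).

As for global methods, truncated quadratic minimization with a general linear operator is NP-hard \cite{AW}, and the convex lifting of the scalar problem has a gap \cite{CP}. Graph cuts approximate scalar truncated quadratic energies within a factor that grows with the truncation level \cite{KVT}. Planar pairwise models admit approximation schemes when a nonnegative score is to be maximized \cite{FLM}. These guarantees refer to the \emph{total} objective, and a guarantee of that kind is too coarse for fracture. Even an error of $\eps\mathcal J$ is a fixed fraction of the energy of the whole body. Whether a crack tip advances is decided by an energy smaller by a factor of the order of the mesh size.

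The first goal of this paper is an algorithm whose error is proportional to the \emph{increment}. Let $\EE(g,K)$ be the elastic energy at equilibrium for the load $g$ and the crack $K$. We consider the problem
\begin{equation}\label{release}
\text{maximize }\ \RR(F):=\EE(g,K)-\EE(g,K\cup F)\quad\text{subject to }\ |F|\le k,
\end{equation}
an elastic counterpart of the network inhibition problem \cite{Ph}. Suppose that the mesh is $n\times n$ and that $K$ has at most $ms$ elements in every square of side $s$. Theorem~\ref{main} solves \eqref{release} within a factor $1-\eps$ in time $n^{O(m+1/\eps)}$, for polynomially weak confinement. In particular, global stability can be tested in polynomial time, up to a relative error $\eps$ in the toughness.

The second goal is the evolution. Theorem~\ref{evol} computes, in polynomial time, increasing cracks $K_i$ for given loads $g_i$ such that
\[
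\EE(g_i,K_i)\le \EE(g_i,K')+(1+\eps)\beta\,|K'\setminus K_i|\qquad\text{for every }K'\supset K_i .
\]
The energy balance holds with the same precision, and this error does not accumulate over the time steps. The density bound is required only of the initial crack. To our knowledge no earlier polynomial-time algorithm has such a guarantee, even in antiplane shear.

The algorithm is a dynamic program over recursive dissections, as in the work of Arora \cite{Ar} and Mitchell \cite{Mi} on geometric optimization. The difficulty is that a cut transmits an elastic field, which depends on the unknown crack. For a fixed uniformly elliptic operator, distant regions interact through few modes \cite{BH}. We need one polynomial family of traces that serves all cracks at once. We obtain it from Friedrich's piecewise Korn inequality \cite{Fr}, together with a form of the entropy estimate of Birman and Solomyak \cite{BS} in a hierarchical basis \cite{Ys}. It is essential to approximate only the \emph{change} in the displacement, and to do so by nested orthogonal projections. The squared errors of the successive scales then add up, which keeps the family polynomial in size. We also use the classical comparison that cuts out a ball \cite{DCL}, amortized over time in the manner of Arora's patching.

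The results concern discrete models in two dimensions, and we prove nothing about their continuum limit. The exponents are large, so the algorithm settles a question of complexity and is not meant for implementation as it stands.

Section~\ref{alg} describes the algorithm for \eqref{release} and proves its guarantee. Section~\ref{appl} treats concrete models, critical loads and evolutions. A counting argument is deferred to the Appendix.

\section{Global Optimization of Crack Increments}\label{alg}

\subsection{Preliminaries and assumptions}

We take the mesh size as unit of length, and let $\Omega=[0,n]^2$ with $n\ge2$. \emph{Nodes} are integer points and \emph{cells} are unit squares with integer corners. All rectangles and squares are unions of cells of $\Omega$. A \emph{displacement} is a map $u$ from the nodes to $\R^\nu$, identified with its continuous, cellwise bilinear interpolant. In plane elasticity $\nu=2$ and $e(u)=\frac12(\nabla u+\nabla u^T)$. In antiplane shear $\nu=1$ and $e(u)=\nabla u$.

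Let $\TT$ be a finite set of \emph{elements}. Each $\tau\in\TT$ is assigned to one cell, and carries a nonnegative quadratic form $q_\tau$ in the four nodal values of that cell. We write $\TT(R)$ for the elements assigned to the cells of $R$, and $\hat Q$ for the $3\times3$ block centered at the cell $Q$. For a fixed integer $\kappa$ we assume:
\begin{itemize}
\item[(A1)] $|\TT(Q)|\le\kappa$ and $\sum_{\tau\in\TT(Q)}q_\tau(u)\le\kappa\int_Q|\nabla u|^2$ for every cell $Q$;
\item[(A2)] $\int_Q|e(u)|^2\le\kappa\sum_{\tau\in\TT(\hat Q)}q_\tau(u)$ whenever $\hat Q\subset\Omega$.
\end{itemize}
The letter $C$ denotes constants depending only on $\kappa$. All data are rational numbers.

A \emph{crack} is any set $K\subset\TT$. Fix $0<\eta\le n^{-2}$ and put
\[
E_R(u,K)=\sum_{\tau\in\TT(R)\setminus K}q_\tau(u)+\eta\sum_{Q\subset R}\ \sum_{x\in Q\cap\Z^2}|u(x)|^2,\qquad E=E_\Omega .
\]
The last term is a weak confinement, which fixes the position of detached fragments. One may think of $\eta$ as a large negative power of $n$; see also Remark~\ref{noeta}. A \emph{load} is a map $g:D\to\R^\nu$, where $D$ is a fixed set of nodes of $\partial\Omega$. We set
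\[
\EE(g,K)=\min\{E(u,K):\ u=g\text{ on }D\},
\]
and denote the unique minimizer by $u^K$. The function $\EE$ is quadratic in $g$ and nonincreasing in $K$. By the Euler--Lagrange equation,
\begin{equation}\label{orth}
E(u,K)=\EE(g,K)+E(u-u^K,K)\qquad\text{if }u=g\text{ on }D .
\end{equation}
By (A1), Poincar\'e's inequality and $\eta\le n^{-2}$,
\begin{equation}\label{upper}
E_R(w,K)\le C\int_R|\nabla w|^2\qquad\text{if }w=0\text{ on }\partial R .
\end{equation}

\begin{definition}
A crack $K$ has \emph{density at most $m$} if $|K\cap\TT(S)|\le ms$ for every square $S$ of side $s$. The \emph{frame} $\TT_\partial(S)$ consists of the elements of those cells of $S$ that touch $\partial S$. It has at most $4\kappa s$ elements.
\end{definition}

\begin{lemma}\label{shield}
If $\TT_\partial(S)\subset K$, then $\EE(g,K)=\EE(g,K\cup\TT(S))$.
\end{lemma}

\begin{proof}
The inequality $\ge$ is monotonicity. For the other one, take the minimizer for $K\cup\TT(S)$ and set it to zero at the nodes interior to $S$. These nodes lie neither in $D$ nor in a cell outside $S$, so the energy does not increase. The elements of $\TT(S)\setminus K$ involve only these nodes, so they now store no energy.
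\end{proof}

We use one deep result, the piecewise Korn inequality of Friedrich \cite{Fr} (see also \cite{FS}), in the case of exponent $3/2$. We refer to \cite{AFP} for $SBV$ functions, Caccioppoli partitions and slicing.

\begin{theorem}[\cite{Fr}]\label{korn}
Let $R$ be a rectangle with sides $a\ge b\ge a/3$. Let $v\in SBV(R;\R^2)$ satisfy $e(v)\in L^2$ and $\HH^1(J_v)<\infty$. There are a Caccioppoli partition $(P_l)$ of $R$ and skew-symmetric matrices $A_l$ such that
\[
\sum_l\HH^1(\partial^*P_l)\le C\big(a+\HH^1(J_v)\big),\qquad
\sum_l\int_{P_l}|\nabla v-A_l|^{3/2}\le Ca^{1/2}\|e(v)\|_{L^2(R)}^{3/2}.
\]
\end{theorem}

The constant is uniform in $R$. Indeed, the substitution $v\mapsto Yv(Y\cdot)$ with $Y=\operatorname{diag}(a,b)$ reduces the statement to the unit square, and it respects symmetric and skew parts of the gradient. For scalar $v$ the same bounds hold with the trivial partition and $A_1=0$, by H\"older's inequality.

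\subsection{Admissible displacements}

For the rest of this section fix $m\ge1$ and $0<\eps\le1$, and put $\bar m=m+4\kappa$. Let $C_1$ be a large constant depending only on $\kappa$. Let $H=2^J$ be the least power of two with $H\ge C_1\eps^{-1}\log_2n$, and set
\[
M=\lceil C_1\bar m\rceil,\qquad \lambda=\frac1{Hn^2},\qquad B=\lceil C_1\eta^{-1/2}\rceil,\qquad \Lambda=\lambda\Z^\nu\cap[-B,B]^\nu .
\]
We write $[y]$ for a nearest point of $\Lambda$ to $y$, with a fixed rule for ties.

A rectangle which is not a cell has sides $a\ge b$ with $a\ge2$. A \emph{cut} of it is a lattice segment of length $b$ that divides a side of length $a$ into two parts, each of length between $a/3$ and $2a/3$. There are at least $a/5$ such positions. All rectangles obtained from $\Omega$ by successive cuts satisfy $b\ge a/3$. Since each cut leaves at most $2/3$ of the area on either side, cells are reached after at most $4\log_2n$ generations.

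We parametrize a cut by $[0,b]$. Split this interval at the integer part of its midpoint, and continue until all intervals have length one. Let $\II_j$ be the set of intervals of generation $j\ge0$ that have length at least two. They have disjoint interiors, there are at most $2^j$ of them, and their length is at most $2^{1-j}b$. For such an interval $I$, let $h_I$ be the piecewise affine hat function supported in $I$ with value $1$ at the splitting point.

Write $\Delta\psi(t)=\psi(t+1)-\psi(t)$. Every $\psi:\{0,\dots,b\}\to\R^\nu$ that vanishes at $0$ and $b$ has an expansion
\begin{equation}\label{hats}
\psi=\sum_Ic_Ih_I,\qquad |c_I|\le\sum_{[t,t+1]\subset I}|\Delta\psi(t)| .
\end{equation}
Indeed, $c_I$ is the difference, at the splitting point, between $\psi$ and its affine interpolant on $I$.

\begin{definition}\label{traces}
Put $\mu_j=2^{j-J}$ for $j<J$ and $\mu_j=1+j-J$ for $j\ge J$. The set $\Phi_b$ consists of the maps
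\[
t\mapsto\Big[\chi(t)+\theta\sum_Ip_Ih_I(t)\Big],\qquad t=0,\dots,b,
\]
with the following data. The function $\chi$ is continuous and piecewise affine, with at most $M$ pieces, whose endpoints are integers at which $\chi\in\Lambda$. The number $\theta$ lies in $\lambda\Z\cap(0,B]$. The vectors $p_I\in\Z^\nu$ satisfy
\begin{equation}\label{budget}
\sum_j\mu_j\sum_{I\in\II_j}|p_I|_1\le30H .
\end{equation}
A displacement with nodal values in $\Lambda$ is \emph{admissible} on a rectangle $R$ if $R$ is a cell, or if there is a cut of $R$ on which its trace belongs to $\Phi_b$ and it is admissible on both parts.
\end{definition}

These definitions refer neither to the crack nor to the load. The next lemma is proved in the Appendix.

\begin{lemma}\label{count}
For $b\le n$, the set $\Phi_b$ has at most $(\eps\eta)^{-C(m+1/\eps)}$ elements, and it can be listed within a time bound of the same form.
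\end{lemma}

\subsection{The algorithm}

The input consists of a load $g$, a crack $K$ of density at most $m$, and an integer $k\le|\TT|$. By Cramer's rule there is an integer $P$, polynomial in the length of the input, such that all numbers $\EE(g,K')$ have numerator and denominator at most $2^P$. Hence a positive release lies in $[2^{-2P},2^P]$.

We first compute $u^K$. Then, for each $\sigma=2^i$ with $|i|\le P$, we solve exactly
\begin{equation}\label{dp}
\min\big\{E(u^K+\sigma z,K\cup F):\ |F|\le k,\ z\text{ admissible on }\Omega,\ z=0\text{ on }D\big\}.
\end{equation}
The output is the set $F$ belonging to the smallest value found.

Problem \eqref{dp} is solved by dynamic programming. A \emph{state} consists of a rectangle $R$, an integer $k'\le k$, and a prescription for each side of $R$ not contained in $\partial\Omega$. A prescription is a lattice segment containing that side, together with an element of $\Phi_b$ on it, where $b$ is the length of the segment. The \emph{value} of the state is the minimum of $E_R(u^K+\sigma z,K\cup F)$ over all $F\subset\TT(R)$ with $|F|\le k'$, and all $z$ that are admissible on $R$, vanish on $D\cap R$, and agree with the prescriptions. It is $+\infty$ if there is no such $z$.

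For a cell the value is found by enumeration. For any other rectangle it is the least sum of the values of the two parts, over all cuts, all traces in $\Phi_b$ on the cut, and all splittings of $k'$. This recursion is exact, because the two parts have no cell in common and share only the nodes of the cut. There are at most $n^C\max_b|\Phi_b|^4$ states. By Lemma~\ref{count}, the running time is at most
\begin{equation}\label{time}
(\eps\eta)^{-C(m+1/\eps)}\times\text{a polynomial in the length of the input.}
\end{equation}

\subsection{Analysis of the error}

In this subsection the constants $C$ do not depend on $C_1$, which is chosen large in terms of them. We fix a crack $\Gamma$ of density at most $\bar m$. We first show that some cut carries a regular trace, apart from a bounded number of jumps and rotations.

\begin{lemma}\label{line}
Let $R$ have sides $a\ge b\ge a/3$ with $a\ge2$, and let $z$ be a displacement. There is a cut of $R$ on which the trace of $z$ has the form $\psi=\psi^0+\psi^1$, with the following properties. The function $\psi^0$ is the piecewise affine interpolant of $\psi$ on a partition of $[0,b]$ into at most $C\bar m$ intervals with integer endpoints, and
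\begin{equation}\label{sob}
\sum_t|\Delta\psi^1(t)|^{3/2}\le b^{-1/2}\alpha^{3/2},\qquad \alpha=C\,E_R(z,\Gamma)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=[0,a]\times[0,b]$ and $\mathsf E=E_R(z,\Gamma)$. Call a cell $Q$ \emph{sound} if $\hat Q\subset R$ and $\TT(\hat Q)\cap\Gamma=\emptyset$. Since $R$ is contained in a square of side $a$, at most $4a+9\bar ma$ cells of $R$ are unsound.

For sound $Q$ put $e_Q=\|e(z)\|_{L^2(Q)}$. By (A2), $\sum_Qe_Q^2\le9\kappa\mathsf E$. Bilinear maps form a finite-dimensional space, in which $e(z)=0$ forces $\nabla z$ to be constant. Therefore
\begin{equation}\label{osc}
|\nabla z(x)-\nabla z(x')|\le Ce_Q\qquad\text{for }x,x'\in Q .
\end{equation}
Let $v$ equal $z$ on the sound cells and $0$ on the others, so that $\HH^1(J_v)\le C\bar ma$. Apply Theorem~\ref{korn} to $v$, and put $A=\sum_lA_l\mathbf 1_{P_l}$.

For a noninteger $\xi\in(0,a)$ consider the segment $\Sigma_\xi=\{\xi\}\times(0,b)$ and the column of cells containing it. We use four quantities:
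\begin{itemize}
\item the number of unsound cells in the column;
\item the number of points of $\Sigma_\xi\cap\bigcup_l\partial^*P_l$;
\item the sum of $e_Q^2$ over the sound cells of the column;
\item the integral of $|\nabla v-A|^{3/2}$ over $\Sigma_\xi$.
\end{itemize}
Their integrals in $\xi$ are at most $C\bar ma$, $C\bar ma$, $C\mathsf E$ and $Ca^{1/2}\mathsf E^{3/4}$, respectively. The set of $\xi$ with $\lfloor\xi\rfloor\in[a/3,2a/3]$ has measure at least $a/5$. By Chebyshev's inequality, it contains a subset of positive measure on which each quantity is at most $25/a$ times its integral. By slicing, we can pick $\xi$ in this subset so that $A$ is a.e.\ constant between consecutive points of $\Sigma_\xi\cap\bigcup_l\partial^*P_l$. We cut at $\lfloor\xi\rfloor$.

Call a cell of the column \emph{exceptional} if it is unsound or contains one of these points. There are at most $C\bar m$ exceptional cells. Partition $[0,b]$ into the unit intervals of the exceptional cells and the maximal intervals between them. On the former $\Delta\psi^1=0$. On each of the latter, $A$ equals a single matrix $A_l$ along $\Sigma_\xi$. If $Q$ is the cell at height $[t,t+1]$ in such an interval, and $d=A_l(0,1)^T$, then \eqref{osc} gives
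\[
|\Delta\psi(t)-d|^{3/2}\le Ce_Q^{3/2}+C\int_{\Sigma_\xi\cap Q}|\nabla v-A|^{3/2}.
\]
By H\"older's inequality, the sum of $e_Q^{3/2}$ over the column is at most $Cb^{1/4}(\mathsf E/a)^{3/4}$. So the right-hand sides add up to at most $Ca^{-1/2}\mathsf E^{3/4}$. Finally, on each interval $\Delta\psi^0$ is the mean of $\Delta\psi$. Replacing $d$ by this mean at most doubles the $\ell^{3/2}$ distance, and \eqref{sob} follows.
\end{proof}

Next we correct this trace by a continuous field of small energy. No new crack is needed for the correction.

\begin{lemma}\label{correct}
In the setting of Lemma~\ref{line}, suppose that $E(z,\Gamma)\le4$ and that the nodal values of $z$ on $\partial R$ lie in $\Lambda$. There are a cut of $R$ and a displacement $w$ vanishing on $\partial R$ such that the trace of $z+w$ on the cut belongs to $\Phi_b$, and
\[
E_R(w,\Gamma)\le\frac CH\big(E_R(z,\Gamma)+n^{-2}\big).
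\]
\end{lemma}

\begin{proof}
Take the cut of Lemma~\ref{line}, and translate it to $\{0\}\times[0,b]$. Let $\theta$ be the least positive multiple of $\lambda$ with $H\theta\ge\alpha$. Then $H\theta\le\alpha+n^{-2}\le C$. Expand $\psi^1=\sum_Ic_Ih_I$. By \eqref{hats}, H\"older's inequality and \eqref{sob},
\begin{equation}\label{coeff}
\sum_{I\in\II_j}|c_I|^{3/2}\le(2^{1-j}b)^{1/2}\,b^{-1/2}(H\theta)^{3/2}=\sqrt2\,H\,2^{(J-j)/2}\,\theta^{3/2}.
\end{equation}

\emph{Quantization.} Obtain $p_I\in\Z^\nu$ by rounding the components of $c_I/\theta$ towards zero. For integer vectors $|p_I|_1\le\sqrt2\,|p_I|^{3/2}$, so $\sum_{\II_j}|p_I|_1\le2H2^{(J-j)/2}$. The left-hand side of \eqref{budget} is thus at most
\[
2H\Big(\sum_{i\ge1}2^{-i/2}+\sum_{i\ge0}(1+i)2^{-i/2}\Big)<30H .
\]
The remainders $r_I=c_I-\theta p_I$ satisfy $|r_I|\le\min\{|c_I|,\sqrt2\,\theta\}$. Using $|\II_j|\le2^j$ and \eqref{coeff}, we get
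\begin{equation}\label{rem}
\sum_{I\in\II_j}|r_I|^2\le2H\theta^2\min\{2^{j-J},\,2^{(J-j)/2}\}.
\end{equation}

\emph{Extension.} Put $\rho_I=\lceil|I|/3\rceil$ and $G_I(x,y)=(1-|x|/\rho_I)_+\,h_I(y)$. This function is cellwise bilinear and satisfies $\int|\nabla G_I|^2\le C$. It vanishes on $\partial R$, because the cut is at distance at least $\lceil b/3\rceil$ from the sides parallel to it. Within one generation the supports of the $G_I$ do not overlap. Hence $w_1=-\sum_Ir_IG_I$ satisfies, by \eqref{rem},
\[
\|\nabla w_1\|_{L^2}\le C\sum_j\Big(\sum_{I\in\II_j}|r_I|^2\Big)^{1/2}\le C\sqrt H\,\theta\le C\,\frac{\alpha+n^{-2}}{\sqrt H}.
\]
The trace of $z+w_1$ is $\psi^0+\theta\sum_Ip_Ih_I$.

\emph{Rounding.} The confinement gives $|\psi^0|\le2\eta^{-1/2}$. By \eqref{coeff},
\[
\Big|\theta\sum_Ip_Ih_I\Big|\le\sum_j\max_{I\in\II_j}|c_I|\le CH\theta\le C .
\]
Let $\chi$ be obtained by rounding to $\Lambda$ the values of $\psi^0$ at the endpoints of its pieces, and put $\phi=[\chi+\theta\sum_Ip_Ih_I]$. For large $C_1$, all vectors being rounded lie in $[-B,B]^\nu$, we have $\theta\le B$, and $\chi$ has at most $M$ pieces. So $\phi\in\Phi_b$, and $\phi$ differs from the trace of $z+w_1$ by at most $2\lambda$. The two agree at the ends of the cut, where $z$ already has values in $\Lambda$.

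Let $w_2$ equal $\phi$ minus this trace at the nodes of the cut, and zero at all other nodes. Then $\int|\nabla w_2|^2\le Cb\lambda^2\le C/(Hn^2)$. By \eqref{upper}, $w=w_1+w_2$ has the required properties.
\end{proof}

There are about $\log n$ generations of cuts. Adding the corrections by the triangle inequality would require $H\sim\log^2n$, and $\Phi_b$ would not have polynomial size. Orthogonality avoids this loss.

\begin{proposition}\label{approx}
Let $z$ vanish on $D$ and satisfy $E(z,\Gamma)\le1$. There is a displacement $z'$, admissible on $\Omega$ and vanishing on $D$, with $E(z'-z,\Gamma)\le\eps/4$.
\end{proposition}

\begin{proof}
The function $\|\cdot\|=E(\cdot,\Gamma)^{1/2}$ is a Euclidean norm. We construct partitions $\mathcal P_j$ of $\Omega$ into rectangles, and prescribe values in $\Lambda$ at the nodes on their boundaries. Let $\mathcal A_j$ be the affine space of displacements with these values, and let $z_j$ be the orthogonal projection of $z$ onto $\mathcal A_j$.

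We start with $\mathcal P_0=\{\Omega\}$ and the values $[z(x)]$ on $\partial\Omega$, which vanish on $D$. Rounding only the boundary values of $z$ shows that $\|z_0-z\|^2\le Cn\lambda^2\le C/H$.

Suppose that $\|z_j-z\|\le1$, so that $\|z_j\|\le2$. Apply Lemma~\ref{correct} to $z_j$ in each rectangle of $\mathcal P_j$ that is not a cell. Let $w$ equal the resulting correction in each of them, and zero elsewhere. The cuts define $\mathcal P_{j+1}$, and on them we prescribe the values of $z_j+w$. There are at most $n^2$ rectangles, so
\[
\|w\|^2\le\frac CH(\|z_j\|^2+1)\le\frac{5C}H .
\]
Since $w$ vanishes at all nodes prescribed earlier, it is orthogonal to $z_j-z$. Since $z_j+w\in\mathcal A_{j+1}$,
\[
\|z_{j+1}-z\|^2\le\|z_j+w-z\|^2=\|z_j-z\|^2+\|w\|^2 .
\]
Thus $\|z_j-z\|^2\le C(j+1)/H$. For large $C_1$ this is at most $\eps/4$ for all $j\le4\log_2n$, which also justifies the induction. At the last stage all rectangles are cells and all nodal values are prescribed. The resulting displacement is admissible by construction.
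\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume (A1) and (A2), and let $K$ have density at most $m$. For every load $g$ and every $k$, the algorithm returns in time \eqref{time} a set $F$ with $|F|\le k$ and
\[
\RR(F)\ge(1-\eps)\max_{|F'|\le k}\RR(F') .
\]
\end{theorem}

\begin{proof}
Let $\RR^*$ be the maximum. We may assume that $\RR^*>0$. Let $F^*$ be a maximizer of least cardinality. Then $F^*$ has density at most $4\kappa$. Otherwise, for some square $S$, replacing $F^*\cap\TT(S)$ by $\TT_\partial(S)$ would give a smaller set, whose release is at least $\RR^*$ by Lemma~\ref{shield}. Hence $\Gamma=K\cup F^*$ has density at most $\bar m$.

Put $z^*=u^\Gamma-u^K$. By \eqref{orth} for the crack $\Gamma$,
\[
E(z^*,\Gamma)=E(u^K,\Gamma)-\EE(g,\Gamma)\le\EE(g,K)-\EE(g,\Gamma)=\RR^* .
\]
One of the values of $\sigma$ tried by the algorithm satisfies $\RR^*\le\sigma^2\le4\RR^*$. Let $z'$ be given by Proposition~\ref{approx} for $z^*/\sigma$. The pair $(z',F^*)$ competes in \eqref{dp}, and \eqref{orth} yields
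\[
E(u^K+\sigma z',\Gamma)=\EE(g,\Gamma)+\sigma^2E(z'-z^*/\sigma,\Gamma)\le\EE(g,K)-(1-\eps)\RR^* .
\]
For the output $F$, the energy $\EE(g,K\cup F)$ is at most the smallest value found in \eqref{dp}. This proves the claim.
\end{proof}

\section{Applications to Brittle Fracture}\label{appl}

\subsection{Discrete models}

Assumptions (A1) and (A2) hold, with $\kappa$ independent of $n$, in the following cases.

\emph{Finite elements.} Each cell is one element, with $q_Q(u)=\int_Q\mathbb C_Qe(u):e(u)$. The elasticity tensors $\mathbb C_Q$ may be anisotropic and vary from cell to cell, provided they are uniformly bounded and uniformly positive definite.

\emph{Spring networks.} The elements are the edges and diagonals $xy$ of the cells, with $q_{xy}(u)=\big((u(x)-u(y))\cdot(x-y)\big)^2$. Each is assigned to a cell containing it. Assumption (A2) holds because a square with a diagonal is infinitesimally rigid.

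\emph{The bond model.} Here $\nu=1$, the elements are the edges $xy$, and $q_{xy}(u)=|u(x)-u(y)|^2$. For $\eta=0$, minimizing out the new crack gives the energy $\sum_{xy\notin K}\min\{|u(x)-u(y)|^2,\beta\}$. This is the discrete Francfort--Marigo energy of \cite{AFS}, with the load applied at the boundary.

In each case $\beta$ is proportional to the toughness times the mesh size. Notches and holes are described by an initial crack. The elements lying along $m$ straight segments form a crack of density at most $Cm$.

\begin{remark}\label{trap}
In the bond model with $\eta=0$ and $K=\emptyset$, prescribe $u=\gamma x_1$ on the two vertical sides. If $\gamma^2<\beta$, this affine map is a strict local minimizer of the truncated energy. Yet breaking a column of $n+1$ horizontal bonds releases the energy $n(n+1)\gamma^2$. For $\gamma^2$ close to $\beta$, this is almost $n$ times the cost.
\end{remark}

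\subsection{Stability tests and critical loads}

Let $G=\max_{F\ne\emptyset}\RR(F)/|F|$ be the maximal energy release rate over all extensions of $K$. Since $\EE$ is quadratic in the load, $K$ is globally stable under the load $tg$ exactly when $t^2G\le\beta$. Applying Theorem~\ref{main} for $k=1,\dots,|\TT|$ gives the following.

\begin{corollary}
If $K$ has density at most $m$, one can compute in time \eqref{time} a number in $[(1-\eps)G,G]$, and an extension whose release rate is at least that number. If $G>0$, this determines the critical load $\sqrt{\beta/G}$ within a factor $(1-\eps)^{-1/2}$.
\end{corollary}

The test applies to any crack of bounded density, in particular to one produced by a local method.

\subsection{Quasi-static evolutions}

Let $g_0=0,g_1,\dots,g_L$ be loads, let $\beta>0$ and $0<\eps\le1$, and let $K_0$ have density at most $m_0\ge1$. For increasing cracks $K_i$, the work done by the load up to step $i$ is
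\[
\mathcal W_i=\sum_{j=1}^i\big(\EE(g_j,K_{j-1})-\EE(g_{j-1},K_{j-1})\big).
\]

To apply Theorem~\ref{main} repeatedly we must keep the density bounded. Besides the actual crack $K$, we therefore maintain a working crack $\tilde K$. Both are initially equal to $K_0$. Put $m=m_0+4\kappa+8\kappa/\eps$. For $i=1,\dots,L$, repeat the following steps.
\begin{enumerate}
\item For $k=1,\dots,|\TT|$, apply Theorem~\ref{main} to $g_i$, $\tilde K$ and $k$, with accuracy $\eps/4$. Let $F_k$ be the output with the elements of $K$ removed. If
\begin{equation}\label{test}
\EE(g_i,K)-\EE(g_i,K\cup F_k)\le(1+\eps/2)\beta|F_k|
\end{equation}
for all $k$, set $K_i=K$ and pass to the next load.
\item Otherwise, add to both $K$ and $\tilde K$ one set $F_k$ that violates \eqref{test}.
\item While there is a square $S$ of side $s$ with $|\tilde K\cap\TT(S)|>ms$, add $\TT_\partial(S)$ to $K$, and replace $\tilde K\cap\TT(S)$ by $\TT_\partial(S)$ in $\tilde K$.
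\end{enumerate}
Step~3 cuts off a heavily damaged square and lets the algorithm forget its interior. The margin $\eps/2$ in \eqref{test} pays for these auxiliary cuts.

\begin{theorem}\label{evol}
Assume (A1) and (A2). The procedure runs in time $(\eps\eta)^{-C(m_0+1/\eps)}$ times a polynomial in the length of the input. It returns cracks $K_0\subset K_1\subset\dots\subset K_L$ with the following properties for every $i$.
\begin{itemize}
\item[(a)] Global stability: for every $K'\supset K_i$,
\[
\EE(g_i,K_i)\le\EE(g_i,K')+(1+\eps)\beta|K'\setminus K_i| .
\]
\item[(b)] Energy balance: with $\omega_i=\sum_{j\le i}\EE(g_j-g_{j-1},K_0)$,
\[
\beta|K_i\setminus K_0|\ \le\ \mathcal W_i-\EE(g_i,K_i)\ \le\ (1+\eps)^2\beta|K_i\setminus K_0|+\frac{2\omega_i}\eps .
\]
\item[(c)] At most $\frac\eps2|K_i\setminus K_0|$ elements of $K_i$ were added in Step~3.
\end{itemize}
\end{theorem}

If $g_j=g(j/L)$ for a load that is Lipschitz in time with respect to $\EE(\cdot,K_0)^{1/2}$, then $\omega_L=O(1/L)$. So the last term in (b) vanishes with the time step, while the running time is polynomial in $L$.

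\begin{proof}
Throughout the procedure,
\begin{equation}\label{inv}
\EE(g,\tilde K\cup F)=\EE(g,K\cup F)\qquad\text{for all $g$ and all $F\subset\TT$.}
\end{equation}
Step~2 clearly preserves this. After an execution of Step~3, Lemma~\ref{shield} shows that the two sides equal $\EE(g,\tilde K\cup\TT(S)\cup F)$ and $\EE(g,K\cup\TT(S)\cup F)$, computed with the previous cracks. These agree by induction.

Let $X$ be the number of elements added so far in Step~2, so that $X\le|K\setminus K_0|$. Step~2 increases $|\tilde K\setminus K_0|$ by at most the number of elements it adds. An execution of Step~3 decreases this quantity by more than $(m-m_0-4\kappa)s=8\kappa s/\eps$, and adds at most $4\kappa s$ elements to $K$. Hence Step~3 adds at most $\eps X/2$ elements in total. This proves (c), and gives
\begin{equation}\label{amort}
|K\setminus K_0|\le(1+\eps/2)X .
\end{equation}
A set violating \eqref{test} is nonempty. So Step~2 is executed at most $|\TT|$ times altogether, and the same holds for Step~3. Whenever Step~1 is reached, $\tilde K$ has density at most $m$. The time bound now follows from Theorem~\ref{main}.

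To prove (a), let $k=|K'\setminus K_i|\ge1$ and consider the last execution of Step~1 for the load $g_i$. By \eqref{inv}, the output of Theorem~\ref{main} has the same release for $\tilde K$ as $F_k$ has for $K=K_i$. Therefore
\[
(1-\eps/4)\big(\EE(g_i,K_i)-\EE(g_i,K')\big)\le\EE(g_i,K_i)-\EE(g_i,K_i\cup F_k)\le(1+\eps/2)\beta k .
\]
Since $1+\eps/2\le(1-\eps/4)(1+\eps)$, property (a) follows. For $i=0$ it holds because $g_0=0$.

To prove (b), put $r_j(g)=\EE(g,K_{j-1})-\EE(g,K_j)$. By telescoping,
\[
\mathcal W_i-\EE(g_i,K_i)=\sum_{j\le i}r_j(g_j).
\]
Step~2 releases more than $(1+\eps/2)\beta$ per element added, and Step~3 does not increase the elastic energy. With \eqref{amort}, this gives the lower bound. For the upper bound, note that $r_j$ is a nonnegative quadratic form, so
\[
r_j(g_j)\le(1+\eps)\,r_j(g_{j-1})+(1+1/\eps)\,r_j(g_j-g_{j-1}).
\]
By (a) at step $j-1$, we have $r_j(g_{j-1})\le(1+\eps)\beta|K_j\setminus K_{j-1}|$. By monotonicity, $r_j(g_j-g_{j-1})\le\EE(g_j-g_{j-1},K_0)$. Summing over $j$ completes the proof.
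\end{proof}

\begin{remark}\label{noeta}
In the bond model the confinement can be removed. Let $\EE^0$ be the equilibrium energy for $\eta=0$. By truncation it has a minimizer bounded by $\|g\|_\infty$, so $0\le\EE-\EE^0\le4n^2\eta\|g\|_\infty^2$. Run the procedure with $\eta$ so small that this is at most $\eps\beta$ for all the loads $g_i$. Then the release of any nonempty set changes by at most $\eps\beta$ when we pass from $\EE$ to $\EE^0$.

Consequently (a) holds for $\EE^0$ with the factor $1+2\eps$. The lower bound in (b) holds with the factor $1-\eps$, since the crack changes at no more than $|K_i\setminus K_0|$ of the first $i$ steps. The upper bound follows from (a) as before, with the factor $(1+\eps)(1+2\eps)$. For fixed $\eps$ and $m_0$, the time is polynomial in the length of the input and in $\max_i\|g_i\|_\infty^2/\beta$.
\end{remark}

\subsection{Evolution along local minimizers}

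Global stability can force a crack to jump over high energy barriers, which is why evolutions of local minimizers are often preferred \cite{FM,La,AFS}. The same procedure produces them, with a neighborhood of any prescribed size.

\begin{corollary}
Fix $k_0\ge1$ and restrict Step~1 to $k\le k_0$. Then the time bound, property (c) and the lower bound in (b) remain valid. Property (a) holds for all $K'\supset K_i$ with $|K'\setminus K_i|\le k_0$. Apart from the cuts of Step~3, the crack grows by increments of at most $k_0$ elements, each of which lowers $\EE(g_i,K)+\beta|K|$.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{evol}, values $k>k_0$ were used only to obtain (a) for larger extensions, and through it the upper bound in (b). The last assertion follows from Step~2.
\end{proof}

For $k_0$ proportional to $n$, the states are stable against all extensions up to a fixed physical length, independently of the mesh size. We do not know whether Step~3 can be omitted, or whether Theorem~\ref{main} has an analogue in three dimensions.

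\section{Appendix}

\subsection{Proof of Lemma~\ref{count}}

We have $(\eps\eta)^{-1}\ge n^2$ and $H\le C\eps^{-1}\log_2n$. Hence $|\Lambda|$ and $B/\lambda$ are at most $(\eps\eta)^{-C}$. There are at most $(n+1)^M|\Lambda|^{M+1}$ choices of $\chi$, and at most $B/\lambda$ choices of $\theta$.

Let $Z$ be the number of families $(p_I)$ satisfying \eqref{budget}. Each of them satisfies $\exp\big(30H-\sum_j\mu_j\sum_{\II_j}|p_I|_1\big)\ge1$. Summing this expression over all integer families gives
\[
\log Z\le30H+\nu\sum_{j\ge0}2^j\log\Big(1+\frac2{e^{\mu_j}-1}\Big).
\]
For $j=J-i$ with $i\ge1$, the term of the sum is at most $H2^{-i}\log(1+2^{i+1})$. For $j=J+i$ with $i\ge0$, it is at most $CH(2/e)^i$. Both series converge, so $Z\le e^{CH}\le n^{C/\eps}$. Multiplying the three counts gives the bound on $|\Phi_b|$.

To list the families, choose their entries one at a time, and discard a partial choice as soon as it violates \eqref{budget}. Every surviving partial choice can be completed by zeros. Hence the work is polynomial in $n$ and $H$ per family. \qed

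\end{document}
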